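\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\met}{\mathsf g}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Resonant one-forms and two-point functions]{Resonant one-forms, two-point functions\\ and the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"uster and Weich which relates the multiplicity of the Pollicott-Ruelle resonance zero on one-forms to the first Betti number, for flows close to the geodesic flow of a closed hyperbolic manifold of dimension $\neq3$. The quantum-classical correspondence is replaced by an averaging argument on the sphere at infinity. Closeness is measured in a $C^k$-norm with $k$ large. The original statement uses the $C^1$-norm, and we show that in this form it is false whenever the first Betti number is positive.
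\end{abstract}
\maketitle

\section*{Introduction}
The Lie derivative along an Anosov vector field $Y$ has a discrete spectrum of Pollicott-Ruelle resonances, and the resonance zero carries topological information. We write $m(Y)$ for its algebraic multiplicity on one-forms (see Section~\ref{sec:res}) and begin with what is known about this number.

Dyatlov and Zworski \cite{DZ17} computed it for geodesic flows of negatively curved surfaces. Dang and Rivi\`ere \cite{DR20} showed that for any Anosov flow the generalized resonant forms at zero compute the de Rham cohomology, so that $m(Y)$ is at least the first Betti number.

K\"uster and Weich \cite{KW20} treated hyperbolic manifolds of any dimension $\neq3$, and their perturbations. Their argument uses the bijectivity of Gaillard's Poisson transform \cite{Gai86} on one-forms and on two-forms, the quantum-classical correspondence and a Weitzenb\"ock bound for symmetric tensors from \cite{DFG15}, an earlier theorem of theirs on Jordan blocks, and Hodge theory. Another route, through Selberg zeta functions, is indicated in \cite{DGRS20}. In dimension $3$ the multiplicity is different \cite{DGRS20} and is unstable under perturbations of the metric \cite{CDDP22}.

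The present article gives a proof that needs none of these tools. The central statement is the following, where $\alpha$ is the canonical contact form.

\begin{prop}\label{prop:hyp}
Let $\M$ be a closed connected orientable hyperbolic manifold of dimension $n+1$ with $n\neq2$, and let $X$ be the geodesic vector field on $S^*\M$. The space of generalized resonant one-forms at zero is $\C\alpha\oplus V$, where $V$ consists of closed currents annihilated by $\iota_X$, and the map $V\to H^1(S^*\M,\C)$, $u\mapsto[u]$, is an isomorphism. In particular, there is no Jordan block and $m(X)=1+b_1(\M)$.
\end{prop}

General perturbation theory then yields the main theorem. Metrics carry the $C^\infty$-topology, $X_\met$ is the geodesic vector field on the unit co-sphere bundle $S^*_\met\M$, and $C^k$-norms refer to the Sasaki metric of $\met$.

\begin{thm}\label{thm:main}
Let $\M$ be a closed orientable manifold of dimension $\neq3$ with a metric $\met_0$ of constant negative curvature. There are $k\in\mathbb N$, $\delta>0$ and a neighborhood $U$ of $\met_0$ with the following property. If $\met\in U$ and $Y$ is a smooth vector field on $S^*_\met\M$ with $\|Y-X_\met\|_{C^k}<\delta$, then $Y$ is Anosov and
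\[
b_1(\M)\leq m(Y)\leq b_0(\M)+b_1(\M).
\]
If moreover $\Lie_Y\beta=0$ for a smooth one-form $\beta$ with $d\beta\not\equiv0$ on each component, then $m(Y)=b_0(\M)+b_1(\M)$.
\end{thm}

This differs from \cite[Theorem~0.3]{KW20} in one respect: that theorem is stated with $k=1$. We do not prove it with $k=1$, because it is then false.

\begin{prop}\label{prop:C1}
In the situation of Proposition~\ref{prop:hyp}, suppose that $b_1(\M)>0$. Then for every $\delta>0$ there is a smooth Anosov vector field $Y$ on $S^*\M$ with $\|Y-X\|_{C^1}<\delta$ and $m(Y)\geq b_1(\M)+2$.
\end{prop}

This applies to all closed orientable hyperbolic surfaces, and by \cite{Mil76} to examples in every dimension $\geq4$. The $C^1$-norm enters \cite{KW20} through an appeal to \cite{Bon20}. There, $C^1$-closeness provides a common anisotropic space, but continuity of the resonances is proved only along smooth families. Theorem~\ref{thm:main} is therefore what the argument of \cite{KW20} establishes, and their result on perturbations of the metric is unaffected (see Remark~\ref{rem:contact}). We do not determine the smallest admissible $k$, nor whether the last assertion of Theorem~\ref{thm:main}, taken alone, holds with $k=1$. The supplementary results of \cite{KW20} on spectral gaps and higher Betti numbers are not discussed here.

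The proof of Proposition~\ref{prop:hyp}, in Section~\ref{sec:const}, quotes only the meromorphic continuation of the resolvent and the ergodicity of the frame flow. It has three steps:
\begin{enumerate}
\item By the ergodic theorem, the elements of $V$ are invariant along unstable horospheres. Those which are also flow invariant are thus currents on the sphere $S^n$ at infinity, invariant under the lattice $\Gamma\subset G=\SO(n+1,1)_0$.
\item To such a current $u$ we attach the \emph{two-point function} $\int_{\Gamma\backslash G}g^*u(x)\otimes g^*u(y)\,dg$. It is $G$-invariant, so for $n\geq3$ it is a multiple of $d_xd_y\log|x-y|$. Hence $du$ has mean square zero.
\item If $u$ is exact or lies in $\Lie_XV$, then its two-point function is supported on the diagonal. Since it is even and homogeneous of degree $-2$, this forces $u=0$. The case $n=2$ is excluded because there the Dirac mass has degree $-2$.
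\end{enumerate}
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pert}. Section~\ref{sec:C1} proves Proposition~\ref{prop:C1} and is not used elsewhere.

Several ideas are borrowed. The passage from resonant states to the boundary is that of \cite{DFG15,KW20}. The lower bound comes from \cite{DR20}, and its combination with semicontinuity from \cite{KW20}. Averages over $\Gamma\backslash G$ are treated as conformal correlation functions in \cite{KMP24,BMP23}; in the language of representation theory, our two-point function is the kernel of an invariant Hermitian form on a principal series. That conformal symmetry determines two-point functions goes back to Polyakov \cite{Pol70}, and their vanishing at the bottom of a Jordan block is familiar from logarithmic conformal field theory \cite{Gur93}. Finally, Ceki\'c and Paternain \cite{CP20} found time changes of geodesic flows of hyperbolic surfaces with a Jordan block at zero. Proposition~\ref{prop:C1} uses their mechanism; what we add is that the time change can be $C^1$-small.

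\section{Pollicott-Ruelle resonances on forms}\label{sec:res}
\subsection{The resolvent and its residue}
Let $Y$ be a smooth Anosov vector field with flow $\varphi_t$ on a closed manifold $\mathcal N$. We write $E_+$ and $E_-$ for the stable and unstable bundles, and $E_\pm^*$ for the annihilator of $\R Y\oplus E_\mp$. A $p$-current is a complex $p$-form with distributional coefficients. Recall that currents and smooth forms have the same cohomology. For a smooth form $\omega$ and $\Re\lambda\gg0$ put
\begin{equation}\label{eq:R}
R(\lambda)\omega:=(\Lie_Y+\lambda)^{-1}\omega=\int_0^\infty e^{-\lambda t}\varphi_{-t}^*\omega\,dt.
\end{equation}

\begin{prop}[\cite{FS11,DZ16}]
As a family of operators from smooth forms to currents, $R(\lambda)$ extends meromorphically to $\C$, with residues of finite rank.
\end{prop}

Let $R(\lambda)=\sum_{j\geq-J}\lambda^jR_j$ be the Laurent expansion at zero and $\Pi=\Pi_Y:=R_{-1}$. The space of \emph{generalized resonant one-forms} at zero and its \emph{multiplicity} are
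\[
\Res(Y):=\Pi\big(\Omega^1(\mathcal N)\big),\qquad m(Y):=\dim\Res(Y).
\]
In \cite{KW20} this number is denoted by $m_{\Lie_Y,T^*\mathcal N}(0)$. By \eqref{eq:R}, each $R_j$ commutes with $d$, $\iota_Y$, $\varphi_t^*$ and complex conjugation. Comparing coefficients in $(\Lie_Y+\lambda)R(\lambda)=\mathrm{id}$ gives
\begin{equation}\label{eq:laurent}
\Lie_Y^J\Pi=0,\qquad \Lie_YR_0=\mathrm{id}-\Pi.
\end{equation}

\subsection{The lower bound}
\begin{lem}\label{lem:lower}
Every class in $H^1(\mathcal N,\C)$ has a representative in $\Res(Y)$, so $m(Y)\geq b_1(\mathcal N)$. If $\beta$ is a smooth one-form with $\Lie_Y\beta=0$ and $d\beta\not\equiv0$, then $\beta\in\Res(Y)$ and $m(Y)\geq b_1(\mathcal N)+1$.
\end{lem}
\begin{proof}
For a closed smooth one-form $\omega$, Cartan's formula and \eqref{eq:laurent} give $\Pi\omega=\omega-d\iota_YR_0\omega$. Thus $\Pi\omega$ is closed and cohomologous to $\omega$. Further, $R(\lambda)\beta=\beta/\lambda$, so $\beta=\Pi\beta$ is an element of $\Res(Y)$ which is not closed.
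\end{proof}

If $\M$ is closed, orientable and negatively curved, the Gysin sequence shows that $S^*\M$ and $\M$ have the same $b_0$ and the same $b_1$. For surfaces this uses that the Euler characteristic is non-zero.

\section{The multiplicity in constant curvature}\label{sec:const}
In this section $\M$ and $X$ are as in Proposition~\ref{prop:hyp}, and
\[
V:=\{u\in\Res(X):\iota_Xu=0\}.
\]

\subsection{The frame bundle and the boundary}
Write $\M=\Gamma\backslash\mathbb H^{n+1}$ with $\Gamma\subset G=\SO(n+1,1)_0$. The oriented frame bundle is $F=\Gamma\backslash G$, with its invariant probability measure, and $S^*\M=F/\SO(n)$. The Lie algebra of $G$, viewed as a space of divergence-free vector fields on $F$, decomposes as
\[
\mathfrak g=\mathfrak{so}(n)\oplus\R X\oplus\mathfrak n^+\oplus\mathfrak n^-.
\]
Here $X$ generates the frame flow, also denoted by $\varphi_t$, and $\mathfrak n^\pm$ projects onto $E_\pm$. There are bases $U_1^\pm,\dots,U_n^\pm$ of $\mathfrak n^\pm$ in which $\SO(n)$ acts by its standard representation, and
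\begin{equation}\label{eq:exp}
d\varphi_t\,U_i^\pm=e^{\mp t}U_i^\pm .
\end{equation}
We pull back currents from $S^*\M$ to $F$ and to $G$ without changing the notation.

Let $P_0\subset P$ be the connected subgroups with Lie algebras $\mathfrak{so}(n)\oplus\mathfrak n^-$ and $\mathfrak p:=\mathfrak{so}(n)\oplus\R X\oplus\mathfrak n^-$. Note that $[\mathfrak n^-,\mathfrak g]\subset\mathfrak p$. The quotient $G/P$ is the sphere at infinity $S^n=\R^n\cup\{\infty\}$. The group $G$ acts on it by M\"obius transformations, transitively on ordered pairs of distinct points. The quotient $\Xi:=G/P_0$ is the space of horospheres. The projection $p:\Xi\to S^n$ sends a horosphere to its center, and its fibers are the orbits of the $G$-invariant vector field induced by $X$.

\subsection{Horocycle invariance}
\begin{lem}\label{lem:erg}
Let $f\in C^\infty(F)$ and $c\geq0$. Let $W(\lambda)$, $\lambda\in\C$, be a meromorphic family of distributions on $F$ which equals $\int_0^\infty e^{-(\lambda+c)t}f\circ\varphi_{-t}\,dt$ for $\Re\lambda\gg0$. Then its residue at zero is $0$ if $c>0$, and is the constant $\int_Ff$ if $c=0$.
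\end{lem}
\begin{proof}
The integral is holomorphic for $\Re\lambda>-c$ and so equals $W(\lambda)$ there. This settles the case $c>0$. The frame flow is ergodic by Moore's theorem \cite{Moo66}. For $c=0$ the mean ergodic theorem therefore gives $\lambda W(\lambda)\to\int_Ff$ in $L^2$ as $\lambda\downarrow0$.
\end{proof}

\begin{lem}\label{lem:horo}
One has $\Res(X)=\C\alpha\oplus V$. Every $u\in V$ is a section of $E_+^*$, and its lift to $G$ is the pullback of a $\Gamma$-invariant one-current on $\Xi$. If $\Lie_Xu=0$, it is the pullback of a $\Gamma$-invariant one-current on $S^n$.
\end{lem}
\begin{proof}
For a smooth one-form $\omega$ on $S^*\M$, \eqref{eq:exp} gives
\begin{align*}
(\varphi_{-t}^*\omega)(X)&=\omega(X)\circ\varphi_{-t},\\
(\varphi_{-t}^*\omega)(U_i^-)&=e^{-t}\,\omega(U_i^-)\circ\varphi_{-t},\\
U_i^-\big[(\varphi_{-t}^*\omega)(U_j^+)\big]&=\big(U_i^-[\omega(U_j^+)]\big)\circ\varphi_{-t}.
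\end{align*}
In the last line a factor $e^t$ from $U_j^+$ cancels a factor $e^{-t}$ from $U_i^-$. By Lemma~\ref{lem:erg}, the current $u=\Pi\omega$ satisfies
\[
u(X)=\mathrm{const},\qquad u(U_i^-)=0,\qquad U_i^-[u(U_j^+)]=\int_FU_i^-[\omega(U_j^+)]=0.
\]
Since $\alpha\in\Res(X)$, the first relation gives the direct sum. If $u\in V$, then $u$ vanishes on $\mathfrak p$, and for all $Z\in\mathfrak g$ we get
\[
(\Lie_{U_i^-}u)(Z)=U_i^-[u(Z)]-u([U_i^-,Z])=0.
\]
As $u$ is also $\SO(n)$-invariant, it is horizontal and invariant for the fibration $G\to G/P_0$, and hence descends to $\Xi$. If $\Lie_Xu=0$, the same holds for $G\to G/P$.
\end{proof}

\subsection{Two-point functions}
Let $u$ and $v$ be real $\Gamma$-invariant currents, each on $S^n$ or on $\Xi$. Their \emph{two-point function} is the double current
\[
K(u,v)(x,y):=\int_{\Gamma\backslash G}(g^*u)(x)\otimes(g^*v)(y)\,dg
\]
on the product of the two spaces. The integral is taken weakly, over a compact space. Since $dg$ is right invariant, $K(u,v)$ is invariant under the diagonal action of $G$. In particular it is smooth on every open $G$-orbit. Moreover $K(du,dv)=d_xd_yK(u,v)$.

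For $u$ on $S^n$, pairing $K(u,u)$ with $\psi\otimes\psi$, where $\psi$ is a real test form, gives $\int\langle g^*u,\psi\rangle^2dg$. The integrand is continuous and the $G$-translates of $\R^n$ cover $S^n$, so
\begin{equation}\label{eq:pos}
K(u,u)=0\ \text{ on }\R^n\times\R^n\quad\Longrightarrow\quad u=0.
\end{equation}

\begin{lem}\label{lem:key}
Let $n\neq2$ and let $u$ be a real $\Gamma$-invariant one-current on $S^n$.
\begin{enumerate}
\item[(a)] If $K(u,u)$ vanishes off the diagonal, then $u=0$.
\item[(b)] One has $du=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Invariance under translations and dilations shows that on $\R^n\times\R^n$
\[
K(u,u)=\sum_{i,j}\kappa_{ij}(x-y)\,dx_i\otimes dy_j,
\]
where the distributions $\kappa_{ij}$ are homogeneous of degree $-2$. A distribution supported at the origin is a finite combination of derivatives $\partial^\gamma\delta_0$, and these are homogeneous of degree $-n-|\gamma|$.

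(a) Here the $\kappa_{ij}$ are supported at the origin, so they vanish if $n\geq3$. If $n=1$, then $\kappa_{11}$ is a multiple of the odd distribution $\delta_0'$. It is also even, because $K(u,u)$ is symmetric in $x$ and $y$, so it vanishes as well. Now apply \eqref{eq:pos}.

(b) For $n=1$ there is nothing to prove, so let $n\geq3$. The stabilizer of a pair $x\neq y$ contains a copy of $\SO(n)$ which acts on $T_x^*S^n\otimes T_y^*S^n$ as on $\R^n\otimes\R^n$. Its fixed vectors form a line. Off the diagonal, a $G$-invariant double form of bidegree $(1,1)$ is therefore unique up to a constant factor. A non-zero one is
\[
K_0:=d_xd_y\log|x-y|,
\]
because M\"obius transformations satisfy $|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2$. Thus $K(u,u)=cK_0$ off the diagonal for some $c\in\R$. Taking the derivatives in the sense of distributions defines $K_0$ on all of $\R^n\times\R^n$, with coefficients homogeneous of degree $-2$ in $x-y$. The coefficients of $K(u,u)-cK_0$ have degree $-2>-n$ and are supported at the origin, so they vanish. Hence $K(du,du)=c\,d_xd_yK_0=0$ on $\R^n\times\R^n$, and $du=0$ by \eqref{eq:pos}.
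\end{proof}

\subsection{Proof of Proposition~\ref{prop:hyp}}
The space $V$ is stable under complex conjugation, so it suffices to consider its real elements. We identify them with currents on $\Xi$ or $S^n$ by Lemma~\ref{lem:horo}.

\smallskip
\emph{The elements of $V$ are flow invariant.} The operator $\Lie_X$ preserves $V$ and is nilpotent on it by \eqref{eq:laurent}. If it is not zero, there is a real $w\in V$ such that $u:=\Lie_Xw\neq0$ and $\Lie_Xu=0$. Regard $w$ as a current on $\Xi$ and $u$ as a current on $S^n$. Since $\iota_Xw=0$, the current $w$ is a section of $p^*T^*S^n$, and on such sections $\Lie_X$ is the derivative along the fibers of $p$.

The group $P_0$ fixes a horosphere and is transitive on the complement of its center in $S^n$. So the pairs $(\xi,y)\in\Xi\times S^n$ with $x:=p(\xi)\neq y$ form one open $G$-orbit. On this orbit $K(w,u)$ is smooth, with values
\[
K(w,u)(\xi,y)\in T_x^*S^n\otimes T_y^*S^n.
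\]
The hyperbolic translations along the geodesic from $x$ to $y$ permute the horospheres centered at $x$ transitively. Their derivatives at $x$ and $y$ are reciprocal scalars, so they act trivially on $T_x^*S^n\otimes T_y^*S^n$. By invariance, $K(w,u)(\xi,y)$ is constant along the fiber $p^{-1}(x)$. Applying $\Lie_X$ in the first variable shows that $K(u,u)$ vanishes off the diagonal. By Lemma~\ref{lem:key}(a) we get $u=0$, a contradiction.

\smallskip
\emph{They are closed.} All elements of $V$ are now currents on $S^n$, so this is Lemma~\ref{lem:key}(b).

\smallskip
\emph{Only zero is exact.} Let $u=df\in V$ with a real distribution $f$ on $S^*\M$. The lift of $f$ to $G$ is annihilated by $\mathfrak p$, so $f$ descends to a $\Gamma$-invariant distribution on $S^n$. Being $G$-invariant, $K(f,f)$ is constant off the diagonal. Thus $K(u,u)=d_xd_yK(f,f)$ vanishes there, and $u=0$ by Lemma~\ref{lem:key}(a).

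\smallskip
The map $V\to H^1(S^*\M,\C)$ is therefore defined and injective. Since $d\alpha\neq0$, every closed element of $\Res(X)=\C\alpha\oplus V$ lies in $V$, so the map is surjective by Lemma~\ref{lem:lower}.\qed

\section{Perturbations of the metric and of the vector field}\label{sec:pert}
We use one general fact from perturbation theory. It is proved in \cite[Corollary~2]{Bon20} for functions and in \cite[Appendix~B]{CD24} for differential forms.

\begin{prop}\label{prop:family}
Let $Y(s)$ be a smooth one-parameter family of smooth vector fields on a closed manifold, with $Y(0)$ Anosov. Fix a small circle around $0\in\C$ which meets no resonance of $\Lie_{Y(0)}$ on one-forms. For small $|s|$, the total multiplicity of the resonances of $\Lie_{Y(s)}$ on one-forms inside this circle is independent of $s$. In particular, $m(Y(s))\leq m(Y(0))$ for small $|s|$.
\end{prop}

\begin{lem}\label{lem:usc}
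For every Anosov vector field $Y_0$ there are $k\in\mathbb N$ and $\eps>0$ such that every smooth $Y$ with $\|Y-Y_0\|_{C^k}<\eps$ is Anosov and satisfies $m(Y)\leq m(Y_0)$.
\end{lem}
\begin{proof}
The Anosov property is $C^1$-open. If the lemma fails, there are Anosov vector fields $Y_j$, $j\geq1$, with $\|Y_j-Y_0\|_{C^j}\leq2^{-j^2}$ and $m(Y_j)>m(Y_0)$. Choose $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)=1$. Then $Y(s):=Y_0+\sum_j\chi(2^js)(Y_j-Y_0)$ is a smooth family with $Y(0)=Y_0$ and $Y(2^{-j})=Y_j$. This contradicts Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplicities and Betti numbers add over components, so let $\M$ be connected. Multiplying a vector field by a positive constant does not change $\Pi$, so Proposition~\ref{prop:hyp} gives $m(X_{\met_0})=1+b_1(\M)$ whatever the value of the curvature. Take $k$ and $\eps$ from Lemma~\ref{lem:usc} with $Y_0=X_{\met_0}$.

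Let $\phi_\met:S^*_\met\M\to S^*_{\met_0}\M$ be the radial projection. The pushforwards under $\phi_\met$ of $X_\met$ and of the Sasaki metric depend continuously on $\met$ in the $C^\infty$-topology. For $\met$ in some neighborhood $U$ of $\met_0$ and all $Y$ we therefore have
\[
\|(\phi_\met)_*Y-X_{\met_0}\|_{C^k}\leq2\|Y-X_\met\|_{C^k}+\eps/2.
\]
Put $\delta:=\eps/4$. If $\|Y-X_\met\|_{C^k}<\delta$, then $Y$ is Anosov and $m(Y)=m((\phi_\met)_*Y)\leq1+b_1(\M)$. Both lower bounds are given by Lemma~\ref{lem:lower}.
\end{proof}

\begin{rem}\label{rem:contact}
Suppose that $Y$ in Theorem~\ref{thm:main} is the Reeb field of a contact form $\beta$, for instance $Y=X_\met$. The cotangent bundle then splits invariantly as $\R\beta\oplus Y^\perp$, where $Y^\perp$ is the annihilator of $Y$. Volume-preserving Anosov flows are ergodic on each component, so the argument of Lemma~\ref{lem:erg} shows that $\R\beta$ contributes $b_0(\M)$ to $m(Y)$. The multiplicity on $Y^\perp$ is thus $b_1(\M)$. This contains \cite[Proposition~0.2]{KW20}.
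\end{rem}

\section{\texorpdfstring{$C^1$}{C1}-small time changes}\label{sec:C1}
For Proposition~\ref{prop:C1} we need two more standard facts about an Anosov vector field $Y$, from \cite{FS11,DZ16}; see also \cite[Section~3]{DGRS20} and \cite[Section~2.2]{CP20}. Let $\mathcal D'_+$ be the space of currents with wave front set in $E_+^*$.
\begin{enumerate}
\item[(i)] $\Res(Y)$ consists of the one-currents in $\mathcal D'_+$ that are annihilated by a power of $\Lie_Y$.
\item[(ii)] Any given element of $\mathcal D'_+$ lies in a Hilbert space of currents with the following properties. Smooth forms are dense in it, and smooth bundle maps act boundedly. Formula \eqref{eq:R} holds on it for $\Re\lambda\gg0$, and $R(\lambda)$ continues meromorphically to $\Re\lambda>-1$ as a family of bounded operators. The resulting extensions of $\Pi$ and $R_0$ preserve $\mathcal D'_+$, and $\Pi$ is a projection.
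\end{enumerate}

We return to the notation of Section~\ref{sec:const} and assume $b_1(\M)>0$. Let $V_\R$ be the space of real elements of $V$, and fix $u\in V_\R\setminus\{0\}$. For real $h\in C^\infty(S^*\M)$ put
\[
Th:=\Pi(hu)\in V_\R.
\]
Since the flow fixes $V$ pointwise and commutes with $\Pi$, we have $T(h\circ\varphi_t)=Th$.

\begin{lem}\label{lem:onto}
For every $\eps>0$, the map $T$ sends $\{h:\|h\|_{C^1}<\eps\}$ onto $V_\R$.
\end{lem}
\begin{proof}
The image is a symmetric convex subset of a finite-dimensional space. If it is not all of $V_\R$, there is a linear functional $\ell\neq0$ on $V_\R$ with
\begin{equation}\label{eq:bounded}
|\ell(Th)|\leq C\|h\|_{C^1}\qquad\text{for all }h.
\end{equation}
Extend $\ell$ to a complex linear functional on $\Res(X)$. Let $a$ be a real smooth one-form, and let $Z$ be a real smooth section of $E_-$, with lift $\sum_iz_iU_i^-$ to $F$. Put $h_t:=(\varphi_{-t}^*a)(Z)$ for $t\geq0$. By \eqref{eq:exp},
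\[
h_t\circ\varphi_{t/2}=e^{-t}\sum_i\big(z_i\circ\varphi_{t/2}\big)\big(a(U_i^-)\circ\varphi_{-t/2}\big).
\]
As $\|d\varphi_{\pm t/2}\|=O(e^{t/2})$, this function has $C^1$-norm $O(e^{-t/2})$. By \eqref{eq:bounded} and the invariance of $T$, we obtain $\ell(Th_t)=O(e^{-t/2})$. On the other hand $h_tu=\iota_Z\varphi_{-t}^*(a\wedge u)$, because $u$ is flow invariant and $\iota_Zu=0$. Hence, by (ii),
\[
\int_0^\infty e^{-\lambda t}\ell(Th_t)\,dt=\ell\big(\Pi\,\iota_ZR(\lambda)(a\wedge u)\big),\qquad\Re\lambda\gg0.
\]
The left side is holomorphic for $\Re\lambda>-\frac12$. Taking residues at zero gives
\begin{equation}\label{eq:vanish}
\ell\big(\Pi\,\iota_Z\Pi(a\wedge u)\big)=0.
\end{equation}

For a smooth two-form $\eta$, Lemma~\ref{lem:erg} and \eqref{eq:exp} yield
\[
(\Pi\eta)(U_i^-,X)=(\Pi\eta)(U_i^-,U_j^-)=0,\qquad(\Pi\eta)(U_i^-,U_j^+)=\int_F\eta(U_i^-,U_j^+).
\]
By density this also holds for $\eta=a\wedge u$. The last integrals then form the matrix $\big(\int_Fa(U_i^-)u(U_j^+)\big)_{ij}$, which commutes with $\SO(n)$ and is therefore scalar, as $n\neq2$. Since $u\neq0$, we can choose $a$ so that its trace is $n$, which makes it the identity matrix. Then $\iota_Z\Pi(a\wedge u)$ is the section of $E_+^*$ whose value on $U_j^+$ is $z_j$. Every real smooth section of $E_+^*$ has this form, so \eqref{eq:vanish} says that $\ell$ vanishes on $\Pi(C^\infty(E_+^*))$. This space is $V$, by Lemma~\ref{lem:horo} and because $\Pi$ respects the smooth invariant splitting $\R\alpha\oplus E_+^*\oplus E_-^*$. This contradicts $\ell\neq0$.
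\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
By Lemma~\ref{lem:onto} there is a real smooth $h$, of arbitrarily small $C^1$-norm, with $Th=-u$. Put $f:=1+h$ and $Y:=X/f$, so that $\Pi(fu)=0$ and $Y$ is as $C^1$-close to $X$ as we wish. As a time change of $X$, it is Anosov with the same weak unstable bundle, and hence has the same space $\mathcal D'_+$. On currents annihilated by $\iota_X$ one has $\Lie_Y=\iota_Yd=f^{-1}\Lie_X$. In particular $\Lie_YV=0$.

Let $w:=R_0(fu)\in\mathcal D'_+$, where $R_0$ belongs to $X$. Then $\iota_Xw=0$, and $\Lie_Xw=fu$ by \eqref{eq:laurent}. Thus $\Lie_Yw=u\neq0$ and $\Lie_Y^2w=0$. By (i), $\Res(Y)$ contains the space $V\oplus\C w$, which has dimension $b_1(\M)+1$ and is annihilated by $\iota_Y$. It also contains $\Pi_Y(f\alpha)$, and $\iota_Y\Pi_Y(f\alpha)=\Pi_Y1=1$. Therefore $m(Y)\geq b_1(\M)+2$.
\end{proof}

\begin{thebibliography}{CDDP22}

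\bibitem[BMP23]{BMP23} J.~Bonifacio, D.~Maz\'a\v c, and S.~Pal, \emph{Spectral bounds on hyperbolic 3-manifolds: associativity and the trace formula}, arXiv:2308.11174.

\bibitem[Bon20]{Bon20} Y.~Guedes Bonthonneau, \emph{Perturbation of Ruelle resonances and Faure-Sj\"ostrand anisotropic space}, Rev. Un. Mat. Argentina \textbf{61} (2020); arXiv:1806.08125.

\bibitem[CD24]{CD24} Y.~Chaubet and N.~V. Dang, \emph{Dynamical torsion for contact Anosov flows}, Anal. PDE \textbf{17} (2024); arXiv:1911.09931.

\bibitem[CDDP22]{CDDP22} M.~Ceki\'c, B.~Delarue, S.~Dyatlov, and G.~P. Paternain, \emph{The Ruelle zeta function at zero for nearly hyperbolic 3-manifolds}, Invent. Math. \textbf{229} (2022), 303--394.

\bibitem[CP20]{CP20} M.~Ceki\'c and G.~P. Paternain, \emph{Resonant spaces for volume-preserving Anosov flows}, Pure Appl. Anal. \textbf{2} (2020); arXiv:1911.03881.

\bibitem[DFG15]{DFG15} S.~Dyatlov, F.~Faure, and C.~Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE \textbf{8} (2015), 923--1000.

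\bibitem[DGRS20]{DGRS20} N.~V. Dang, C.~Guillarmou, G.~Rivi\`ere, and S.~Shen, \emph{The Fried conjecture in small dimensions}, Invent. Math. \textbf{220} (2020), 525--579.

\bibitem[DR20]{DR20} N.~V. Dang and G.~Rivi\`ere, \emph{Topology of Pollicott-Ruelle resonant states}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 827--871.

\bibitem[DZ16]{DZ16} S.~Dyatlov and M.~Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 543--577.

\bibitem[DZ17]{DZ17} S.~Dyatlov and M.~Zworski, \emph{Ruelle zeta function at zero for surfaces}, Invent. Math. \textbf{210} (2017), 211--229.

\bibitem[FS11]{FS11} F.~Faure and J.~Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. \textbf{308} (2011), 325--364.

\bibitem[Gai86]{Gai86} P.-Y. Gaillard, \emph{Transformation de Poisson de formes diff\'erentielles. Le cas de l'espace hyperbolique}, Comment. Math. Helv. \textbf{61} (1986), 581--616.

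\bibitem[Gur93]{Gur93} V.~Gurarie, \emph{Logarithmic operators in conformal field theory}, Nuclear Phys. B \textbf{410} (1993), 535--549.

\bibitem[KMP24]{KMP24} P.~Kravchuk, D.~Maz\'a\v c, and S.~Pal, \emph{Automorphic spectra and the conformal bootstrap}, Commun. Amer. Math. Soc. \textbf{4} (2024); arXiv:2111.12716.

\bibitem[KW20]{KW20} B.~K\"uster and T.~Weich, \emph{Pollicott-Ruelle resonant states and Betti numbers}, Comm. Math. Phys. \textbf{378} (2020), 917--941; arXiv:1903.01010.

\bibitem[Mil76]{Mil76} J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) \textbf{104} (1976), 235--247.

\bibitem[Moo66]{Moo66} C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Pol70]{Pol70} A.~M. Polyakov, \emph{Conformal symmetry of critical fluctuations}, JETP Lett. \textbf{12} (1970), 381--383.

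\end{thebibliography}
\end{document}
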